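# The Congestion Threshold for Directed Disjoint Paths

Claude

*Autonomous unpublished manuscript*

## Abstract

The algorithmic metatheorem of de Oliveira Oliveira implies that, on digraphs of constant directed treewidth, one can route $k$ terminal pairs with congestion $c$ in polynomial time, for all fixed $k$ and $c$. We ask when the assumption on directed treewidth can be dropped. On arbitrary digraphs the problem was known to be NP-complete for $k\ge 3c-1$, and the only nontrivial case known to be tractable was $k=3$, $c=2$. We show that the threshold lies at $2c$. For $k\le 2c-1$ the problem can be solved in time $n^{O(\log n)}$ on all digraphs. For $k\ge 2c+1$ it is NP-complete. Only the value $k=2c$ remains unclassified. The algorithm rests on a rerouting lemma that makes a solution computable by network flows wherever the digraph has no small balanced separator. The hardness proof rests on a switch in which one surplus path forces an all-or-nothing choice.

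**Keywords:** Directed Treewidth, Disjoint Paths, Congestion, Directed Grid Theorem, Algorithmic Metatheorems

## 1. Introduction

Directed treewidth was introduced largely in order to solve linkage problems in digraphs. Johnson, Robertson, Seymour and Thomas [10] showed that $k$ disjoint paths can be found in polynomial time when $k$ and the directed treewidth are constant. De Oliveira Oliveira [6] extended this to all properties of unions of $k$ directed paths that are expressible in $\mathrm{MSO}_2$ logic. Some restriction on the input is necessary, since Fortune, Hopcroft and Wyllie [8] proved that finding two disjoint paths in a digraph is NP-complete.

The standard way around this obstacle is to let the paths overlap. In the problem $\mathrm{DP}(k,c)$ we are given a digraph $G$ with $n$ vertices and $k$ pairs of vertices $(s_i,t_i)$. We ask for paths from $s_i$ to $t_i$ such that every vertex lies on at most $c$ of them. This condition is $\mathrm{MSO}_2$ expressible, so [6] applies whenever the directed treewidth is constant. In this work we determine, up to one value of $k$ for each $c$, when no width assumption is needed.

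**Theorem 1 (Main Theorem).** *Let $c\ge 3$ and $k$ be fixed.*

1. *If $k\le 2c-1$, then $\mathrm{DP}(k,c)$ can be solved on arbitrary digraphs in time $n^{O(\log n)}$.*
2. *If $k\ge 2c+1$, then $\mathrm{DP}(k,c)$ is NP-complete.*

For $c=2$ both statements are due to Bentert, Cavallaro et al. [3]. Our algorithm is quasi-polynomial rather than polynomial, and we do not settle the case $k=2c$.

### 1.1. Applications

Together with [3], Theorem 1 locates the onset of NP-hardness for every $c$.

**Corollary 1.** *Suppose that some problem in NP has no quasi-polynomial time algorithm. Then for every $c\ge2$, the least $k$ for which $\mathrm{DP}(k,c)$ is NP-hard is $2c$ or $2c+1$.*

Another consequence is that the minimum congestion of $k$ pairs can be computed exactly, in quasi-polynomial time, whenever it exceeds $k/2$ and is not the smallest integer that does so. All statements also hold when congestion is measured on edges. For the algorithm one passes to the line digraph, after adding a private edge at each terminal. For the hardness result one splits each vertex into an edge.

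### 1.2. Earlier Algorithms and Hardness Results

Kawarabayashi, Kobayashi and Kreutzer [11] gave a polynomial time algorithm that, for fixed $k$, either finds a solution of congestion 4 or concludes that none of congestion 1 exists. Giannopoulou, Kawarabayashi, Kreutzer and Kwon [9] replaced 4 by 2, and conjectured that $\mathrm{DP}(k,2)$ itself is polynomial for every $k$. Exact algorithms are known for acyclic digraphs [2] and for highly connected digraphs [5, 7].

The conjecture was refuted in [3], where $\mathrm{DP}(k,c)$ is shown to be NP-complete for $k\ge 3c-1$ and $\mathrm{DP}(3,2)$ is shown to be polynomial. To our knowledge, for $c\ge 3$ none of the $2c-2$ cases with $c<k<3c-1$ had been classified. Theorem 1 classifies all but one of them.

### 1.3. Proof Techniques and Organization of the Paper

The algorithms of [6, 10] exploit the fact that a solution enters each part of a decomposition only a few times. We apply the same principle recursively to balanced separators. The recursion gets stuck when a set of vertices has no small balanced separator. We show that in this case a solution can be rerouted so that, after a bounded number of vertices are deleted, its restriction to the largest strong component can be found by flow computations. There are two cases.

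1. Some vertex is shared by $c$ paths close to their sources. These paths can exchange their continuations at that vertex, so they behave as a single commodity and can be made disjoint in the large component. The remaining paths number at most $c-1$, and there they can be routed arbitrarily.
2. No such vertex exists. Then there is enough spare capacity to connect the paths through a bramble.

Exchanging subpaths at congested vertices has been used before in [1, 2], and routing through brambles of congestion two goes back to [7]. Our reduction, like that of [3], follows the plan of [8]. Its new ingredient is the switch.

Section 2 introduces separators and brambles, and Section 3 describes the partial solutions that the algorithm computes directly. Section 4 proves the rerouting lemma, and Section 5 proves Theorem 1.1. Section 6 constructs the switch, and Section 7 proves Theorem 1.2.

## 2. Balanced Separators and Brambles

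The *load* of a family of walks at a vertex $v$ is the total number of occurrences of $v$ in the walks. A *routing* is a family of walks $P_1,\dots,P_k$, with $P_i$ going from $s_i$ to $t_i$, whose load is at most $c$ everywhere. Walks can be shortened to paths, so $\mathrm{DP}(k,c)$ asks whether a routing exists. A *segment* of a walk in a vertex set $A$ is a maximal subwalk contained in $A$.

Let $C\subseteq V(G)$. A set $X\subseteq C$ is a *balanced separator* of $C$ if every strong component of $G[C]-X$ has at most $|C|/2$ vertices. We say that $C$ is *$\theta$-linked* if it has no balanced separator with at most $\theta$ vertices. In this case, for $X\subseteq C$ with $|X|\le\theta$, we write $\beta(X)$ for the vertex set of the strong component of $G[C]-X$ with more than $|C|/2$ vertices. If $X\subseteq X'$, then $\beta(X')\subseteq\beta(X)$.

A cylindrical wall of order $m$ consists of $m$ disjoint concentric cycles, all oriented the same way, and $2m$ disjoint radial paths. The radial paths cross all the cycles and are directed alternately inwards and outwards. We use the directed grid theorem of Kawarabayashi and Kreutzer in its algorithmic form, in which the wall is controlled by a given linked set.

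**Theorem 2** ([12]; see also [4, 9, 13])**.** *For every $m$ there is a $t$ such that, given a $t$-linked set $C$, one can find in polynomial time a cylindrical wall of order $m$ in $G[C]$ with the following property. If $X\subseteq C$ and $|X|<m$, then every concentric cycle of the wall that avoids $X$ lies in $\beta(X)$.*

**Lemma 1.** *For every $\mu$ there is a $t(\mu)$ such that, given a $t(\mu)$-linked set $C$, one can find in polynomial time a family $\mathfrak B$ of $\mu$ strongly connected subsets of $C$ satisfying the following conditions.*

1. *Any two members intersect.*
2. *Every vertex lies in at most two members.*
3. *If $|X|<\mu$, then every member that avoids $X$ lies in $\beta(X)$.*

*Proof.* Take a wall of order $2\mu+2$ from Theorem 2. Each member receives its own non-extreme concentric cycle and its own three consecutive radial paths, directed outwards, inwards and outwards. It consists of the cycle and of a loop. The loop leaves the cycle along the first radial path and follows the outermost cycle to the second. It then follows the second radial path to the innermost cycle and returns along the third. The loops are pairwise disjoint, the cycles are pairwise disjoint, and every loop meets every cycle. The last condition is inherited from the cycles. ∎

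We now fix the constants used in Sections 2–5. They depend only on $k$. Let
$$\varphi(z)=3k(z+k),\qquad \tau_0=0,\qquad \tau_{j+1}=\varphi(\varphi(\varphi(\tau_j))),\qquad T=\tau_{k+1},$$
$$\theta_0=\varphi(\varphi(T)),\qquad \mu=2\theta_0+4k^2,\qquad \theta=\max\{\mu,t(\mu)\}.$$

Let $C$ be $\theta$-linked. The *thickness* $\rho(Y)$ of a set or walk $Y$ is the least size of a set $X\subseteq C$, with $|X|\le\theta$, such that $Y\cap\beta(X)=\emptyset$. If there is no such $X$, then $\rho(Y)=\infty$. We say that such an $X$ *covers* $Y$.

Within the range $[0,\theta]$, thickness is monotone and subadditive. Adding a vertex increases it by at most one, and adding a vertex outside $C$ does not change it. Hence, if a walk has thickness at least $r$, where $1\le r\le\theta$, its shortest initial part of thickness at least $r$ has thickness exactly $r$ and ends in $C$. The same holds for final parts, which then start in $C$.

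All our reroutings take place in the following network. Let $\mathcal W$ be a family of walks in $G$, and let $X\subseteq C$ with $|X|\le\theta_0$. The digraph $N(\mathcal W,X)$ has one node for each position on each walk of $\mathcal W$, and one node for each vertex of $\beta(X)$ that lies on no walk of $\mathcal W$. Each node lies *over* a vertex of $G$. There is an edge from each position to the next position of the same walk. There is also an edge from each node over $u$ to each node over $v$ whenever $uv$ is an edge of $G[\beta(X)]$.

**Proposition 1.** *Let $N=N(\mathcal W,X)$.*

1. *Disjoint paths in $N$ project to walks whose load at $v$ is at most the load of $\mathcal W$ if $v$ lies on $\mathcal W$. Otherwise their load at $v$ is at most 1 if $v\in\beta(X)$, and is 0 if $v\notin\beta(X)$.*
2. *Let $S$ be a set of fewer than $k$ nodes, and let $\bar S$ be the set of vertices of $C$ lying under $S$. Then the nodes over $\beta(X\cup\bar S)$ lie in one strong component of $N-S$. Every walk of thickness at least $|X|+k$ meets $\beta(X\cup\bar S)$.*

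*Proof.* For the first statement, count the nodes over $v$. For the second, $\beta(X\cup\bar S)$ is a strongly connected subset of $\beta(X)$ with at least two vertices, and no node of $S$ lies over it. Moreover, $|X\cup\bar S|<|X|+k$. ∎

## 3. Plain Systems and Revisions

Put $\kappa=k+c\,\theta(\lfloor\log_2 n\rfloor+1)$. For $R\subseteq V(G)$ and $U,U'\subseteq R$ with $|U|=|U'|\le\kappa$, a fixed flow algorithm returns $|U|$ disjoint paths from $U$ to $U'$ in $G[R]$, if such paths exist. We call its output a *standard linkage in $R$*. A standard linkage with one path is a *standard path*.

Let $C$ be $\theta$-linked, let $\mathfrak B$ be the family computed in Lemma 1, and let $D=\beta(X)$. A *region* is a set obtained from $D$ and the sets $B\cap D$, for $B\in\mathfrak B$, by unions, intersections and differences. The number of regions is bounded in terms of $k$.

**Definition 1 (Plain System).** A family of walks in $G[D]$ is *plain* if it can be obtained as follows. Take at most $k+2$ standard linkages in regions, discard some of their paths, and concatenate some of the remaining paths at common endpoints.

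A subfamily of a plain system is plain. Since $\kappa=O(\log n)$, all plain systems in $D$ can be listed in time $n^{O(\log n)}$.

**Proposition 2.** *Let $\mathcal W$ be a family of walks whose segments in $D$ are at most $\kappa$ disjoint paths contained in a region $R$. Then there is a family $\mathcal W'$ with the same multiset of first vertices and the same multiset of last vertices such that:*

1. *its segments outside $D$ form a subfamily of those of $\mathcal W$;*
2. *its segments in $D$ belong to one standard linkage in $R$.*

*Proof.* Let $U$ and $U'$ be the sets of first and last vertices of the segments in $D$. Replace these segments by the standard linkage from $U$ to $U'$ in $R$. The pieces recombine into walks from the old first vertices to the old last vertices, possibly paired differently, and into closed walks. Discard the closed walks. ∎

A routing $L'$ is a *$C$-revision* of a routing $L$ if the segments of $L'$ in $V(G)\setminus C$ form a subfamily of those of $L$. In this case, for every set $D'$ disjoint from $C$, the segments of $L'$ in $D'$ form a subfamily of those of $L$.

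## 4. The Rerouting Lemma

**Lemma 2.** *Let $c\ge3$ and $k\le2c-1$. Let $C$ be $\theta$-linked, and suppose that every routing has at most $\kappa$ segments in each set $\beta(X)$. Then for every routing $L$ there are a $C$-revision $L'$ of $L$ and a set $X\subseteq C$, with $|X|\le\theta$, such that the segments of $L'$ in $\beta(X)$ form a plain system.*

Let $L=(P_1,\dots,P_k)$. Removing closed subwalks based at vertices of $C$ is a $C$-revision. We may therefore assume that each $P_i$ visits each vertex of $C$ at most once. A vertex $x\in C$ is *early* if it lies on $c$ of the walks and, on each of them, the initial part up to and including $x$ has thickness at most $T$.

Below, walks are cut only at vertices of $C$. In a network $N(\mathcal W,X)$, a position outside $C$ is adjacent only to its neighbours on its own walk. Hence the routings that we construct are $C$-revisions of $L$.

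### 4.1. There Is an Early Vertex

Let $x$ be early, and let $I$ be the set of indices of the $c$ walks through $x$. Choose a set $X_0$ with $|X_0|\le kT$ that covers their initial parts up to $x$. For $i\in I$, let $Q_i$ be the part of $P_i$ from $x$ to $t_i$. Put $r=|X_0|+k$.

We form a family $\mathcal W$ as follows. If $\rho(Q_i)\le 2r$, we put $Q_i$ into $\mathcal W$. Otherwise we put into $\mathcal W$ the shortest initial part and the shortest final part of $Q_i$ of thickness $r$. By subadditivity these two parts have no position in common.

We claim that $N(\mathcal W,X_0)$ contains $c$ disjoint paths from the first positions of the $Q_i$ to their last positions. Let $S$ be a set of fewer than $c$ nodes. If $S$ misses some $Q_i$ that was put into $\mathcal W$ whole, then $S$ is not a separator. Otherwise $S$ has a node on each such walk. Too few nodes then remain to meet all the initial parts, or all the final parts. So $S$ misses one initial part and one final part. By Proposition 1.2 there is a path from the former to the latter that avoids $S$. The claim follows from Menger's theorem.

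The $c$ paths project to walks from $x$ to the vertices $t_i$, $i\in I$. Attach the walk ending in $t_i$ to the initial part of $P_i$ up to $x$, and keep the walks $P_j$ with $j\notin I$. By Proposition 1.1, the load can increase only at a vertex of $\beta(X_0)$ that is not on $\mathcal W$. There it is at most $1+(k-c)\le c$. So we have a routing.

Choose $X_1\supseteq X_0$ covering all of $\mathcal W$, with $|X_1|\le|X_0|+2kr\le\theta_0$, and put $D=\beta(X_1)$. The new walks from $x$ have load at most 1 on $D$. Apply Proposition 2 to them with $R=D$. The resulting walks still start at $x$, so they can again be attached to the correct initial parts.

Finally, for each $j\notin I$ such that $P_j$ meets $D$, replace the part of $P_j$ between its first and last visits to $D$ by a standard path in $D$. This is possible because $D$ is strongly connected. The load on $D$ is at most $1+(k-c)\le c$, and the segments in $D$ form a plain system.

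### 4.2. There Is No Early Vertex

One of the $k+1$ intervals $(\tau_j,\tau_{j+1}]$, $0\le j\le k$, contains none of the numbers $\rho(P_i)$. Fix such a $j$. Call $P_i$ *thin* if $\rho(P_i)\le\tau_j$, and *thick* otherwise. Let $h$ be the number of thick walks. We make the following choices in order.

- $X_0$ covers all thin walks, and $|X_0|\le k\tau_j$.
- For each thick $P_i$, $Z_i$ is its shortest final part of thickness $|X_0|+k$.
- $X_1\supseteq X_0$ covers all the $Z_i$, and $|X_1|\le\varphi(|X_0|)$.
- For each thick $P_i$, $A_i$ is its shortest initial part of thickness $|X_1|+k$.
- $X_2\supseteq X_1$ covers all the $A_i$, and $|X_2|\le\varphi(|X_1|)\le\tau_{j+1}\le T$.

The thicknesses of $A_i$ and $Z_i$ sum to at most $\tau_{j+1}<\rho(P_i)$. So these parts exist and have no position in common. Since no vertex is early,
$$\text{the walks } A_i \text{ have load at most } c-1 \text{ on } C. \tag{1}$$

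Put $D=\beta(X_2)$. If $h=0$, then $L$ avoids $D$ and we are done. Otherwise let $\mathfrak B'$ consist of the members of $\mathfrak B$ that avoid $X_2$. They lie in $D$, and there are at least $4k^2$ of them. Put
$$N_{\rm in}=N(\{A_i\},X_1),\qquad N_{\rm out}=N(\{Z_i\},X_0).$$
In both networks exactly one node lies over each vertex of $D$, and we identify the node with the vertex. An *in-linkage* is a set of $h$ disjoint paths in $N_{\rm in}$ that start at the first positions of the $A_i$. An *out-linkage* is a set of $h$ disjoint paths in $N_{\rm out}$ that end at the last positions of the $Z_i$.

**Proposition 3.** *Let $\mathfrak F\subseteq\mathfrak B'$ with $|\mathfrak F|\ge2h$. There is an in-linkage whose paths end in distinct members of $\mathfrak F$, and an out-linkage whose paths start in distinct members of $\mathfrak F$.*

*Proof.* For each member of $\mathfrak F$, add to $N_{\rm in}$ a new sink with edges from all vertices of that member. A set $S$ of fewer than $h$ nodes misses some $A_i$. It also misses some member together with its sink, because each node affects at most two members. By Lemma 1 this member lies in $\beta(X_1\cup\bar S)$. By Proposition 1.2 it can be reached from $A_i$ without using $S$. Menger's theorem gives the in-linkage. The out-linkage is obtained symmetrically. ∎

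Two linkages and a routing through $\mathfrak B'$ could give load four. The next proposition saves one unit.

**Proposition 4.** *There is a family $\Lambda\subseteq\mathfrak B'$ of $2h^2$ members with the following property. For any $h$ members of $\mathfrak B'\setminus\Lambda$, there is an in-linkage ending in these members, one path in each, all of whose nodes lie in at most one member of $\mathfrak B'\setminus\Lambda$.*

*Proof.* Start with $\Lambda=\emptyset$ and repeat the following step $2h$ times. Using Proposition 3, take an in-linkage of minimum total length ending in $h$ distinct members of $\mathfrak B'\setminus\Lambda$, and add these members to $\Lambda$.

At the end, call a node *good* if it lies in at most one member of $\mathfrak B'\setminus\Lambda$. All vertices of members of $\Lambda$ are good. All nodes of the $2h$ linkages are good as well. Indeed, by minimality, a node other than the last node of a path lies in no member of $\mathfrak B'\setminus\Lambda$.

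Restrict $N_{\rm in}$ to the good nodes. For each of the $h$ given members, add a sink with edges from the good vertices of that member. Let $S$ be a set of fewer than $h$ nodes. Each of the $2h$ linkages has a path avoiding $S$, and these paths lead to $2h$ distinct members of $\Lambda$. At most $2(h-1)$ of those members meet $S$, so one of them avoids $S$. That member is strongly connected and intersects all the given members, and at least one of the given members has its sink outside $S$. So $S$ is not a separator, and Menger's theorem applies. ∎

Take an out-linkage starting in $h$ distinct members of $\mathfrak B'\setminus\Lambda$. Choose $h$ further members of $\mathfrak B'\setminus\Lambda$, and take an in-linkage ending in them as in Proposition 4. Call these $2h$ members *chosen*. Let $R$ be the region consisting of the vertices of $D$ that lie in at most one chosen member.

Project both linkages to $G$. Each has load at most 1 on $D$, and the segments of the in-walks in $D$ lie in $R$. For each thick $P_i$, the in-walk from $s_i$ ends in a chosen member $F$, and the out-walk to $t_i$ starts in a chosen member $F'$. Join them by a standard path in the strongly connected region $F\cup F'$. Each chosen member is used for exactly one such path. Keep the thin walks.

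We check the load at a vertex $v$ using Proposition 1.1.

- If $v\notin\beta(X_0)$, the load has not increased.
- If $v\in\beta(X_0)\setminus\beta(X_1)$ lies on some $Z_i$, the load has not increased. If it lies on no $Z_i$, the load is at most $(c-1)+1$ by (1).
- If $v\in\beta(X_1)\setminus D$, the out-walks contribute at most 1 and the in-walks at most $c-1$.
- If $v\in D$ lies on an in-walk, then $v\in R$, and the load is at most $1+1+1$. For any other $v\in D$, it is at most $1+2$.

Since $c\ge3$, we have a routing. In particular, the in-walks have at most $\kappa$ segments in $D$, and so do the out-walks. Apply Proposition 2 to the in-walks with the region $R$, and to the out-walks with the region $D$. Then choose the joining paths again as above. The same load bounds hold, and the segments in $D$ now form a plain system. This completes the proof of Lemma 2. ∎

## 5. Proof of Theorem 1.1

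A *pattern* on a set $A$ is a list of at most $\kappa$ pairs of vertices of $A$. It is *realizable* if its pairs can be joined by walks in $G[A]$ of load at most $c$. A *table* for $A$ is a set of realizable patterns, each stored with a realization. The pattern of a routing on $A$ lists the endpoints of its segments in $A$.

Tables for disjoint sets $A$ and $A'$ can be *merged*. We take one pattern from each table and concatenate their walks along edges of $G$ in all possible ways, keeping the results with at most $\kappa$ walks. This gives a table for $A\cup A'$ in time $n^{O(\log n)}$. Suppose that the two tables contain the patterns of a routing on $A$ and on $A'$, and that the routing has at most $\kappa$ segments in $A\cup A'$. Then the merged table contains its pattern on $A\cup A'$.

**The algorithm.** The procedure $\mathrm{Solve}(C)$ returns a table for $C$. It tries every $X\subseteq C$ with $|X|\le\theta$. Let $D_1,\dots,D_p$ be the strong components of $G[C]-X$, in topological order.

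1. If $|D_j|\le|C|/2$, the table for $D_j$ is $\mathrm{Solve}(D_j)$.
2. If $|D_j|>|C|/2$ and $C$ is $\theta$-linked, the table for $D_j$ consists of the patterns of the plain systems of load at most $c$ in $D_j$. If $|D_j|>|C|/2$ and $C$ is not $\theta$-linked, this $X$ is skipped.
3. The tables for $D_1,\dots,D_p$ are merged in this order. The result is then merged with the full tables of the single vertices of $X$, one at a time.

The procedure returns the union of the tables obtained for all $X$. We accept if $\mathrm{Solve}(V(G))$ contains the list of pairs $(s_i,t_i)$.

The recursion has depth at most $\log_2 n$ and polynomial branching, so the running time is $n^{O(\log n)}$. All stored patterns are realizable, so the algorithm accepts only if a routing exists.

**The number of segments.** We claim that every routing has at most $k+c\theta d$ segments in a set $C$ reached at recursion depth $d$. This holds for $d=0$. If it holds for $C$, then deleting $X$ leaves at most $k+c\theta(d+1)$ subwalks. By the topological order, each of them has at most one segment in $D_j$ and at most one in $D_1\cup\dots\cup D_j$. Restoring some of the vertices of $X$ obeys the same bound. This proves the claim. It also shows that every routing has at most $\kappa$ segments in every set considered by the algorithm.

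**Completeness.** Suppose that a routing exists. We go down the recursion, selecting one set $X$ for each set $C$ that we reach, and we maintain a routing. If $C$ has a balanced separator of size at most $\theta$, we select it. Otherwise we apply Lemma 2, replace the current routing by the $C$-revision that it provides, and select its set $X$. In both cases we continue with the components of size at most $|C|/2$.

Every set processed after $C$ is disjoint from the component $\beta(X)$ selected for $C$. Later revisions can therefore only delete segments in $\beta(X)$, so these segments remain a plain system. By induction from the bottom, the pattern of the final routing appears in every table along the selected branches. Hence the algorithm accepts. ∎

## 6. A Switch for $2c+1$ Paths

From now on $c\ge3$ and $m=c-2$. We write $A\to B$ for the set of all edges from $A$ to $B$. The index $\sigma$ ranges over $\{0,1\}$, and $\bar\sigma=1-\sigma$.

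The *switch* $\Gamma$ has the following vertices:

- $x_1,\dots,x_{m+1}$, $y_1,\dots,y_m$ and $u$;
- the vertices of $Q=\{q_1,\dots,q_c\}$ and of $R=\{r_1,\dots,r_{c-1}\}$;
- $x'_1,\dots,x'_c$, $y'_1,\dots,y'_{c-1}$ and $w_0$, where we also write $w_1=x'_c$;
- $g_\sigma,g'_\sigma,a_\sigma,e_\sigma$ and $\gamma_0,\gamma_1,\gamma_2$.

We use the layers
$$K_i=\{x_i,y_i\}\ \ (1\le i\le m),\qquad M_0=\{x_1,x_2\},\qquad M_i=\{y_i,x_{i+2}\}\ \ (1\le i<m),$$
$$K'_j=\{x'_j,y'_j\},\qquad M'_j=\{y'_j,x'_{j+1}\}\qquad(1\le j<c).$$

The *forward edges* are
$$K_1\to\dots\to K_m\to Q\cup\{u,x_{m+1}\},\qquad Q\cup\{u\}\to r_1\to\dots\to r_{c-1},$$
$$\{x_{m+1},r_{c-1}\}\to K'_1\to\dots\to K'_{c-1}\to\{w_0,w_1\},\qquad w_\sigma\to g_\sigma\to g'_\sigma\to\{a_\sigma,e_\sigma\}.$$

The *backward edges* are
$$\gamma_2\to e_\sigma\to a_{\bar\sigma}\to\{g_{\bar\sigma},g'_{\bar\sigma}\}\to\gamma_1,\qquad \gamma_1\to w_0\to R,\qquad \gamma_1\to M'_{c-1}\to\dots\to M'_1\to u,$$
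$$R\cup\{u\}\to\{y_m,q_1\},\qquad q_1\to\dots\to q_c,\qquad \{y_m,q_c\}\to M_{m-1}\to\dots\to M_0\to\gamma_0.$$

A *traversal* consists of $c+1$ *forward paths* and $c$ *backward paths* in $\Gamma$, of total load at most $c$. A forward path starts in $K_1$ and ends at its first vertex in $\{a_0,a_1,e_0,e_1\}$. A backward path goes from $\gamma_2$ to $\gamma_0$. Every path may use edges of both kinds. We write $f(v)$ and $b(v)$ for the loads of the forward and the backward paths. A vertex is *saturated* if $f(v)+b(v)=c$.

The idea is that $c+1$ forward paths must cross layers of two vertices, and each such layer pushes one more backward path to one side. Two interleaved sequences of layers do this until one of two parts of the switch is saturated. The remaining layers turn this difference of one path into a difference of $c$ paths.

**Proposition 5.** *Every forward path meets each forward cut in the table below, and every backward path meets each backward cut.*

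Here $V_1=\{\gamma_0\}\cup K_1\cup\dots\cup K_m$ and $V_2=V_1\cup Q\cup\{u,x_{m+1}\}$.

| Type | Cut | Side $S$ |
|---|---|---|
| forward | $K_i$ | $\{\gamma_0\}\cup K_1\cup\dots\cup K_{i-1}$ |
| forward | $Q\cup\{u,x_{m+1}\}$ | $V_1$ |
| forward | $\{x_{m+1},r_j\}$ | $V_1\cup Q\cup\{u,r_1,\dots,r_{j-1}\}$ |
| forward | $K'_j$ | $V_2\cup R\cup K'_1\cup\dots\cup K'_{j-1}$ |
| forward | $\{w_{\bar\sigma},g'_\sigma\}$ | $V_2\cup R\cup K'_1\cup\dots\cup K'_{c-1}\cup\{\gamma_1,w_\sigma,g_\sigma\}$ |
| backward | $M_i$ | $\{\gamma_0\}\cup M_0\cup\dots\cup M_{i-1}$ |
| backward | $\{y_m,q_j\}$ | $\{\gamma_0\}\cup M_0\cup\dots\cup M_{m-1}\cup\{q_{j+1},\dots,q_c\}$ |
| backward | $\{u,w_0\}$ | $(V_2\setminus\{u\})\cup R$ |
| backward | $R\cup M'_j$ | $V_2\cup\{x'_1\}\cup M'_1\cup\dots\cup M'_{j-1}$ |

*Proof.* Compare each row with the edge lists. For a forward cut, $K_1$ lies in the union of $S$ and the cut, the ends of the forward paths lie outside $S$, and every edge leaving $S$ ends in the cut. For a backward cut, $\gamma_0\in S$, $\gamma_2\notin S$, and every edge entering $S$ starts in the cut. ∎

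**Lemma 3.** *In every traversal there is a $\sigma$ such that:*

1. *exactly $c$ forward paths end with $g_\sigma,g'_\sigma,a_\sigma$;*
2. *the remaining forward path ends in $e_{\bar\sigma}$;*
3. *all backward paths contain $e_\sigma$ and $a_{\bar\sigma}$.*

*Proof.* If $\{x,y\}$ is a forward cut and $\{y,z\}$ is a backward cut, then
$$b(z)\ \ge\ c-b(y)\ \ge\ f(y)\ \ge\ c+1-f(x)\ \ge\ b(x)+1. \tag{2}$$
Thus $b(x_{i+2})\ge b(x_i)+1$ for $i<m$, and $b(q_j)\ge b(x_m)+1$ for all $j$. The cut $M_0$ gives $b(x_1)+b(x_2)\ge c$. Therefore
$$b(x_{m+1})+b(q_j)\ \ge\ c+m\ =\ 2c-2\qquad\text{for all } j.$$

Suppose first that $b(x_{m+1})\ge c-1$. The forward cuts $\{x_{m+1},r_j\}$ give $f(r_j)=c$ for all $j$. So the backward paths avoid $R$ and meet every $M'_j$. Applying (2) to $K'_j$ and $M'_j$, for $j=1,\dots,c-1$, gives $b(w_1)\ge c-1$.

Otherwise $b(x_{m+1})=c-2$ and $b(q_j)=c$ for all $j$. The forward cut $Q\cup\{u,x_{m+1}\}$ gives $f(u)\ge c-1$. The backward cut $\{u,w_0\}$ then gives $b(w_0)\ge c-1$.

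In either case there is a $\sigma$ with $f(w_{\bar\sigma})\le1$, and hence $f(g'_\sigma)=c$. The $c$ forward paths through $g'_\sigma$ enter it from $g_\sigma$, so both vertices are saturated by forward paths.

Every backward path passes through $\gamma_1$, and before that through $g_{\bar\sigma}$ or $g'_{\bar\sigma}$. It reaches the first of these two vertices from $a_{\bar\sigma}$, and it reaches $a_{\bar\sigma}$ from $e_\sigma$. So $\gamma_1$, $a_{\bar\sigma}$ and $e_\sigma$ are saturated by backward paths. The forward paths through $g'_\sigma$ must therefore continue to $a_\sigma$. The remaining forward path can only end in $e_{\bar\sigma}$. ∎

**Lemma 4.** *Both values of $\sigma$ occur in traversals.*

*Proof.* We specify the pairs $(f,b)$.

| Vertex | $\sigma=0$ | $\sigma=1$ |
|---|---|---|
| $x_{m+1}$ | $(1,c-1)$ | $(2,c-2)$ |
| $q_j$ | $(1,c-1)$ | $(0,c)$ |
| $u$ | $(0,c)$ | $(c-1,1)$ |
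| $r_j$ | $(c,0)$ | $(c-1,1)$ |
| $x'_j$, $j<c$ | $(c-j+1,\,j-1)$ | $(c,0)$ |
| $y'_j$ | $(j,\,c-j)$ | $(1,1)$ |

The vertices $w_\sigma,g_\sigma,g'_\sigma,a_\sigma$ get $(c,0)$. The vertices $w_{\bar\sigma}$ and $g_{\bar\sigma}$ get $(1,c-1)$. The vertex $g'_{\bar\sigma}$ gets $(1,1)$, and $e_{\bar\sigma}$ gets $(1,0)$. The vertices $a_{\bar\sigma},e_\sigma,\gamma_0,\gamma_1,\gamma_2$ get $(0,c)$.

For $i=m,\dots,1$, reading $x_{m+2}$ as $q_1$, put
$$b(x_i)=b(x_{i+2})-1,\quad f(x_i)=c-b(x_i),\quad f(y_i)=b(x_i)+1,\quad b(y_i)=c-f(y_i).$$
Then $b(x_i)\le c-1$ for all $i\le m+1$, and $b(x_1)+b(x_2)=2c-2-m=c$. So all values are nonnegative, and $f+b\le c$ everywhere.

Consecutive layers are completely joined, and the loads on them balance. Hence $f$ is the load of an integral flow of value $c+1$ on the forward edges, and $b$ is the load of an integral flow of value $c$ on the backward edges. Both edge sets are acyclic, so these flows decompose into the required paths. ∎

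## 7. Proof of Theorem 1.2

The problem is clearly in NP. Isolated pairs can be added to an instance, so we may assume that $k=2c+1$. We reduce from 3-SAT. Number the occurrences of literals in the formula $1,\dots,N$.

**The formula digraph.** Let $\Phi$ be an acyclic digraph from a vertex $d$ to a vertex $t_{c+1}$, formed by the following parts in series. For each variable there are two parallel paths, one for each truth value. For each clause there are parallel edges, one for each of its occurrences.

The clause edge of occurrence $i$ is called $(i,1)$. Occurrence $i$ also has its own edge $(i,0)$, which lies on the path for the truth value that makes its literal false. The formula is satisfiable if and only if some path through $\Phi$ never uses both $(i,0)$ and $(i,1)$.

**The blocks.** Block $i$ consists of a copy $\Gamma^i$ of the switch and of new vertices $v_\sigma,X_\sigma,Y_\sigma,\alpha,\varepsilon,\gamma_3$, with the edges
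$$a_\sigma\to v_\sigma\to X_\sigma\to\alpha,\qquad \{e_0,e_1\}\to\varepsilon,\qquad \gamma_3\to Y_\sigma\to v_{\bar\sigma}\to\gamma_2,\qquad X_\sigma\to Y_\sigma.$$
Superscripts indicate the block. For $i<N$, identify $\gamma_3^i$ with $\gamma_0^{i+1}$, and add the edges $\{\alpha^i,\varepsilon^i\}\to K_1^{i+1}$. Add new vertices $s_1,\dots,s_{c+1}$ and $t_1,\dots,t_c$, with the edges
$$\{s_1,\dots,s_{c+1}\}\to K^1_1,\qquad \{\alpha^N,\varepsilon^N\}\to\{t_1,\dots,t_c,d\}.$$
Finally, replace each edge $(i,\sigma)=pp'$ of $\Phi$ by the two edges $p\to X^i_\sigma$ and $Y^i_\sigma\to p'$.

The *forward pairs* are $(s_j,t_j)$ for $1\le j\le c+1$. The *backward pairs* are $c$ copies of $(\gamma_3^N,\gamma_0^1)$. If distinct terminals are required, attach pendant vertices.

**A satisfying assignment gives a routing.** Take a path through $\Phi$ as above. For each $i$, choose $\sigma$ such that this path avoids $(i,\sigma)$, and use the traversal of $\Gamma^i$ given by Lemma 4. Extend $c$ forward paths through $v_\sigma,X_\sigma,\alpha$, and the remaining one through $\varepsilon$. Lead the backward paths through $\gamma_3,Y_\sigma,v_{\bar\sigma}$.

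The blocks fit together because the connections between them are complete. After block $N$, the path from $s_{c+1}$ follows the chosen path through $\Phi$, and the other forward paths go to their sinks. The vertices $X_{\bar\sigma}$ and $Y_{\bar\sigma}$ get load at most 1, so this is a routing.

**A routing gives a satisfying assignment.** Consider a routing that consists of paths. We prove the following statements by induction on $i$.

- (a) Every forward path has an initial part ending in $\alpha^i$ or $\varepsilon^i$, and $c$ of these parts end in $\alpha^i$.
- (b) Every backward path has a final part that starts at $\gamma_3^i$ and contains $\gamma_2^1,\dots,\gamma_2^i$.
- (c) For some $\sigma_i$, the vertices $v^i_{\sigma_i}$ and $X^i_{\sigma_i}$ lie on $c$ of the initial parts in (a).

For $i=1$, the sources $s_j$ and the sink $\gamma^1_0$ play the role of the previous block.

The vertex $\gamma_0^i$ is saturated by the backward paths. So each forward path continues into $K^i_1$ and stays in $\Gamma^i$ until it reaches one of $a_0,a_1,e_0,e_1$.

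Now consider the part of a backward path before $\gamma^i_0$. Let $W$ be the union of the sets $V(\Gamma^j)\cup\{\varepsilon^j\}$ for $j<i$. The set $W$ can be entered only from a source $s_l$, from some $\alpha^j$ with $j<i$, or at some $\gamma_2^j$ with $j<i$. The sources have no incoming edges, the $\alpha^j$ are saturated by forward paths, and the $\gamma_2^j$ occur later on the path. Hence this part avoids $W$. It can therefore enter $\Gamma^i$ only at $\gamma^i_2$, and after its last entry it stays in $\Gamma^i$. We have thus obtained a traversal of $\Gamma^i$. Let $\sigma=\sigma_i$ be given by Lemma 3.

We follow the paths through the rest of the block.

1. The $c$ forward paths at $a_\sigma$ have already visited $g_\sigma$ and $g'_\sigma$, so they continue to $v_\sigma$. Since $\gamma_2$ is saturated, they then go to $X_\sigma$.
2. Since $v_\sigma$ is saturated, the backward paths enter $\gamma_2$ from $v_{\bar\sigma}$. They visit $a_{\bar\sigma}$ later, so they enter $v_{\bar\sigma}$ from $Y_\sigma$.
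3. Now $X_\sigma$ is saturated by forward paths and $Y_\sigma$ by backward paths, so the edge $X_\sigma Y_\sigma$ is unused. The forward paths continue to $\alpha$, and the backward paths come from $\gamma_3$.
4. The remaining forward path is at $e_{\bar\sigma}$. Since $a_\sigma$ is saturated, it continues to $\varepsilon$.

This completes the induction.

After block $N$, the path to $t_{c+1}$ goes to $d$. From then on it cannot visit $X^i_{\sigma_i}$, $v^i_{\sigma_i}$ or $\alpha^i$, because each of these already lies on $c$ initial parts. So whenever it enters block $i$, it traverses the edge $X^i_{\bar\sigma_i}Y^i_{\bar\sigma_i}$ and returns to $\Phi$. It therefore defines a path through $\Phi$ that avoids $(i,\sigma_i)$ for every $i$, and the formula is satisfiable. ∎

## 8. Conclusion

The metatheorem of [6] solves routing with congestion on digraphs of constant directed treewidth. We have shown that this assumption can be dropped, at a quasi-polynomial cost, when $k<2c$. When $k>2c$, dropping it makes the problem NP-complete.

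Two questions remain. The first is whether $\mathrm{DP}(k,c)$ is polynomial for $k<2c$. The logarithm in our exponent is the depth of the recursion, since each level may add a constant number of segments.

The second is the complexity of $\mathrm{DP}(2c,c)$ for $c\ge2$, which includes the half-integral problem with four pairs. Each of our proofs misses this case by one path. Section 4.1 needs $1+(k-c)\le c$, and inequality (2) needs $2c+1$ paths.
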